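\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{General curves of self-intersection zero over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\P{\text{\bf P}}
\def\F{\text{\bf F}}
\def\Fb{\overline{\F}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\Pic{\text{Pic}}
\def\Sym{\text{Sym}}
\def\Res{\text{Res}}
\def\tr{\text{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Let $C$ be a curve of self-intersection zero on a smooth projective surface $X$. Say that $C$ {\it moves} if $h^0(X,O(nC))\geq 2$ for some $n>0$, or equivalently if the nef line bundle $O(C)$ is semi-ample. Over most fields there is an easy way to keep $C$ from moving: give it a normal bundle of infinite order. Over $\Fb_p$ this is impossible. The members of a family that move form a countable union of subvarieties, and over $\Fb_p$ such a union can contain every point. That is what happens in genus 1, by results of Sakai and Ma\c sek (see \cite[Theorem 2.1]{Totaro}).

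Totaro \cite[Theorem 6.1]{Totaro} answered questions of Keel and Mumford by finding, for every prime $p$, a curve of genus 2 over $\Fb_p$ that does not move. His surface has Picard number 14. It is the blow-up of $\P^1\times\P^1$ at 12 points of a curve of bidegree $(2,3)$, chosen so that the normal bundle has order exactly $p$. This is a condition of codimension 2, and his criterion \cite[Theorem 5.1]{Totaro} is open only inside that locus. (He also mentions, without proof, examples of order 2.)

We strengthen Totaro's theorem in two ways, for every prime $p$ and every genus $g\geq 2$.

First, no special position is needed. Blow up $\P^1\times \P^1$ at $4g+4$ points of a smooth curve of bidegree $(2,g+1)$. For {\it every }$\Fb_p$-point of a dense {\it Zariski open }subset of the space of such data, the proper transform $C$ does not move, whatever the order of its normal bundle. More strongly, $C$ meets every other curve on the surface (Theorem \ref{rational}). For $g=2$ the parameter space is Totaro's whole family.

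Second, the Picard number can be lowered to 2. Every ordinary hyperelliptic curve of genus $g\geq 2$ over $\Fb_p$ lies on a smooth projective surface of Picard number 2, with self-intersection zero, in such a way that it does not move and meets every other curve (Theorem \ref{two}). The Picard number is optimal, since all curves on a surface of Picard number 1 are ample. The range of genera is optimal by the theorem of Sakai and Ma\c sek.

Langer \cite{LangerNef}, Sannai and Tanaka \cite{ST}, and Du \cite{Du} have all built on Totaro's examples. In particular, Sannai and Tanaka used them to reach Picard number 2 in dimension 5 and higher. The subject is surveyed in \cite{LangerSurvey}.

Both of our theorems come from a new criterion, Theorem \ref{criterion}, which makes no reference to the order of the normal bundle. If $C$ moves, there is a nonconstant function $t$ defined near $C$. We have no bound for the order to which $dt$ vanishes along $C$. However, in characteristic $p$, the sheaf in which the first few terms of $dt$ lie depends only on that order modulo $p$ (modulo 4 if $p=2$) and on a point of the Jacobian of $C$. The Jacobian is proper, and so infinitely many conditions collapse to one open condition. Obstruction classes on the neighborhoods of such a curve go back to Ueda \cite{Ueda}, and the twisted locally exact forms that appear here are those studied by Raynaud \cite{Raynaud}. To control Picard numbers we use Katz's method of moments and Larsen's alternative \cite{KatzLarsen}.

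We verify the criterion only for hyperelliptic curves, and we do not know whether the $\Fb_p$-points where the curve moves form a closed set in an arbitrary family. Our surfaces of Picard number 2 are of general type; we do not determine the least Picard number of a rational example. Finally, our line bundles have positive degree on all curves but one, so they do not settle Keel's question on line bundles of positive degree on all curves \cite[Question 0.9]{Keel}.

\section{Notation}

We work over $k=\Fb_p$. Curves are irreducible, and points are $k$-points. A property holds for a {\it general }point of a variety if it holds on a dense Zariski open subset.

Let $C$ be a smooth projective curve in a smooth surface. We write $I$ for its ideal sheaf, $N$ for its normal bundle, $\omega_C$ for its canonical bundle, and $nC$ for the subscheme defined by $I^n$. Let $q$ be a power of $p$ and $M$ a line bundle on $C$. Lift the transition functions of $M$ arbitrarily and raise them to the $q$th power. This gives a well-defined line bundle $M^{[q]}$ on $qC$, with a local generator $m^q$ for each local generator $m$ of $M$. If $M$ is the restriction of a line bundle $\mathcal M$ on the surface, then $M^{[q]}=\mathcal M^q|_{qC}$.

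Equivalently, $M^{[q]}$ is the pullback of the Frobenius twist $M^{(q)}$ by the relative Frobenius morphism $qC\arrow C^{(q)}$. When $M$ varies in a family, the parameter is understood to be $M^{(q)}\in\Pic(C^{(q)})$. With this convention, $M\mapsto M^p$ is the Verschiebung.

Let $B(M)\subset \omega_C\otimes M^p$ be the sheaf of forms that are locally of the shape $dh\otimes m^p$. It is a vector bundle on $C^{(p)}$, and so the condition $H^0(C,B(M))\neq 0$ is closed on the Jacobian. The curve $C$ is {\it ordinary }if $H^0(C,B(O))=0$. In that case the Verschiebung is an \'etale Galois covering with group $(\Z/p)^g$, where $g$ is the genus.

Ordinary hyperelliptic curves exist in every genus. For odd $p$, see \cite{GP}. For $p=2$, the Deuring--Shafarevich formula shows that they are the double covers of $\P^1$ with $g+1$ branch points.

\begin{lemma}
\label{connected}
Let $C$ be an ordinary curve, $j$ an integer prime to $p$, and $D$ a line bundle on $C$ with $\deg D+j\equiv 0\pmod p$. The pairs $(x,M)$ with $x\in C$ and $M^p\cong D(jx)$ form an irreducible \'etale covering of $C$ of degree $p^g$.
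\end{lemma}

{\bf Proof. }This covering is the pullback of the Verschiebung by a translate of $j$ times the Abel--Jacobi map. The Abel--Jacobi map is surjective on fundamental groups, and multiplication by $j$ is invertible on $(\Z/p)^g$. \qed

\section{An open condition that prevents moving}

Let $C$ be a smooth projective curve in a smooth surface $X$, with $\deg N=0$. Put $\Omega=\Omega^1_X(\log C)$, so that $d(I^e)\subset I^e\Omega$. Set
$$(q,\nu)=(p,3)\ \text{ if $p$ is odd},\qquad (q,\nu)=(4,4)\ \text{ if }p=2.$$
For $e\geq 0$, $M\in\Pic^0(C)$ and $1\leq j\leq \nu$, let $\E_j=\E_j(e,M)$ be the image of
$$d:(I^e/I^{e+j})\otimes M^{[q]}\arrow (I^e\Omega/I^{e+j}\Omega)\otimes M^{[q]},\qquad h\otimes m^q\mapsto dh\otimes m^q.$$
This makes sense because $j\leq q$. Note that
\begin{equation}
\label{shift}
\E_j(e+q,M)=\E_j(e,M\otimes N^{-1}).
\end{equation}

Local coordinates identify the completion of $O_X$ along $C$ with $O_C[[s]]$. For $h\in O_C$ we have
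\begin{equation}
\label{local}
d(hs^i)=s^i(dh+ih\,ds/s).
\end{equation}
So a function $t$ has $dt\in I^e\Omega$ if and only if it is locally a $p$th power modulo $I^e$. Writing
$$P=N^{-e}\otimes M^q\in\Pic^0(C),$$
we also read off from (\ref{local}) that $\E_1=\G_0$ and that there are exact sequences
$$0\arrow \G_j\arrow \E_{j+1}\arrow \E_j\arrow 0,$$
where
$$\G_j=\begin{cases} P\otimes N^{-j}&\text{if }p\nmid e+j,\\
B(N^{-(e+j)/p}\otimes M^{q/p})\subset \omega_C\otimes P\otimes N^{-j}&\text{if }p\mid e+j.\end{cases}$$

Call the pair $(X,C)$ {\it obstructed }if for every $0\leq e<q$ and every $M\in\Pic^0(C)$, at least one of the sheaves $\E_1(e,M),\ldots,\E_\nu(e,M)$ has no nonzero global section. By (\ref{shift}), the same then holds for all $e\geq 0$.

\begin{theorem}
\label{criterion}
Being obstructed is a Zariski open condition in smooth families of pairs $(X,C)$. If $X$ is projective and $(X,C)$ is obstructed, then $h^0(X,O(nC))=1$ for all $n\geq 0$.
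\end{theorem}

{\bf Proof. }Take a family over a variety $S$. Let $J\arrow S$ be the relative Jacobian of the curves $C^{(q)}$. Working \'etale locally on $S$, we can assume that there is a Poincar\'e bundle. Fix $e$. By (\ref{local}), the sheaves $\E_j(e,M)$ are the fibers of a vector bundle on the family of curves $C^{(q)}$ pulled back to $J$. By semicontinuity, the locus in $J$ where all of $\E_1,\ldots,\E_\nu$ have nonzero sections is closed. Its image in $S$ is closed, because $J$ is proper over $S$. Only finitely many $e$ occur, and the first statement follows.

Suppose that $C$ moves. Then some rational function has polar divisor $nC$ with $n>0$. Its zeros are disjoint from $C$, since $C^2=0$, and so its inverse $t$ is regular along $C$. After extracting $p$th roots, we can assume that $dt\neq 0$. Let $e$ be the order of vanishing of $dt$ along $C$, as a section of $\Omega$. Locally, $t$ is a $p$th power plus a section of $I^e$. Hence $dt$ gives a nonzero section of $\E_j(e,O)$ for every $j\leq \nu$, and $(X,C)$ is not obstructed. \qed

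Logarithmic forms can be treated in the same way. This excludes all curves disjoint from $C$, including those of negative self-intersection.

\begin{lemma}
\label{disjoint}
Let $X$ be projective and $(X,C)$ obstructed. Assume the following.

(1) The bundles $N,N^2,N^3$ are nontrivial, and $H^0(C,B(N^{-1}))=0$.

(2) If $D\in\Pic(X)$ and $M\in\Pic(C)$ satisfy $D|_{2C}\cong M^{[p]}|_{2C}$, then $D$ is a $p$th power in $\Pic(X)$. If moreover $D$ is trivial, then $M$ is trivial.

Then every curve in $X$ meets $C$.
\end{lemma}

{\bf Proof. }Let $\Gamma$ be a curve disjoint from $C$. Then $O(\Gamma)$ is trivial on $2C$. Applying (2) twice, we get $O(\Gamma)\cong\mathcal M^p$ with $\mathcal M|_C$ trivial. Write the equation of $\Gamma$ locally as $um^p$, where $m$ generates $\mathcal M$. The form $\theta=du/u$ is independent of $m$. It is regular near $C$, and it is nonzero because it has a pole along $\Gamma$.

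Let $e$ be the order of $\theta$ along $C$ as a section of $\Omega$. If the generators $m$ lift a trivialization of $\mathcal M|_C$, then $u|_C$ is constant. So $e\geq 1$. Since $du\in I^e\Omega$, we can write locally $u=v^p(1+h)$ with $h\in I^e$. Then $\theta\equiv dh$ modulo $I^{2e}\Omega$. Thus $\theta$ gives a nonzero section of $\E_j(e,O)$ for all $j\leq\min(e,\nu)$.

For $e\geq 4$, this contradicts the assumption that $(X,C)$ is obstructed. For $e\leq 3$, it contradicts (1), since $\E_1(e,O)$ is then $N^{-e}$ or $B(N^{-1})$. \qed

\section{Varying the neighborhood of a hyperelliptic curve}
\label{varying}

We now produce obstructed pairs. Let $C$ be an ordinary hyperelliptic curve of genus $g\geq 2$, and let $w$ be a ramification point of the double cover $C\arrow\P^1$. Then $C-w$ is a plane curve
$$G_0(y,z)=z^2+A(y)z+f(y)=0,\qquad \deg f=2g+1.$$
For odd $p$ we take $A=0$. For $p=2$, the polynomial $A$ has degree $g$ and distinct roots. Put $\delta=\partial G_0/\partial z$. Its zeros are the remaining ramification points $w_i$. There are $2g+1$ simple zeros if $p$ is odd, and $g$ double zeros if $p=2$. The function $\zeta_i=z-z(w_i)$ is a local parameter at $w_i$. The form $\omega_0=dy/\delta$ has divisor $(2g-2)w$.

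Give $x_0,x_1,y,z$ the weights $1,1,2,2g+1$. Let $S$ be the affine space of homogeneous polynomials $G$ of degree $4g+2$ with $G(1,0,y,z)=G_0$. Each one defines a surface
$$Y_G\subset\P(1,1,2,2g+1)$$
that misses the two singular points of the ambient space and contains $C$ as the divisor $x_1=0$. In the chart $x_0=1$ we write $s=x_1$ and
$$G=G_0+sG_1(y,z)+s^2G_2(y,z)+\cdots.$$

The surface $Y_G$ is smooth along $C$. At $w$, the functions $\tau=x_0y^g/z$ and $\sigma=x_1y^g/z=\tau s$ are local coordinates, as one sees in the chart $z=y^g$. The normal bundle of $C$ in $Y_G$ is $O(w)$.

Choose a point $x\in C$ that is not a ramification point, and let $X_G$ be the blow-up of $Y_G$ at $x$. The proper transform, again called $C$, has normal bundle $N=O(w-x)$. We require that
\begin{equation}
\label{generalx}
\begin{gathered}
N,\ N^2,\ N^3 \text{ are nontrivial, and}\\
H^0(C,B(M))=0\text{ whenever }M^p\cong N^j\text{ with } j\in\{-1,1,2\},\ p\nmid j.
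\end{gathered}
\end{equation}
This excludes only finitely many $x$. Indeed, the pairs $(x,M)$ in the second line form an irreducible curve by Lemma \ref{connected}, and the vanishing holds at its point $(w,O)$.

Let $R\subset S$ be the affine subspace of polynomials $G_0+sG_1+s^2G_2$ of the following form. For odd $p$, both $G_1$ and $G_2$ are polynomials in $y$ of degree at most $2g$. For $p=2$, we have $G_1=a(y)z+b(y)$ with $\deg a,\deg b<g$, and $G_2$ is a polynomial in $y$ of degree less than $2g$.

\begin{theorem}
\label{exist}
For general $G\in R$, the pair $(X_G,C)$ is obstructed.
\end{theorem}

Singularities of $X_G$ away from $C$ are irrelevant here. The proof is a dimension count. We first compute how the obstructions depend on $G$.

Fix $e$ and $M$, and let $\lambda$ be a nonzero section of $\G_0$, a sheaf that does not depend on $G$. Away from $w$ and $x$, the function $s$ generates $I$, and locally $\lambda=d(hs^e)\otimes m^q$ with $h\in O_C$. Define a rational section of $\omega_C\otimes P$ by
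$$\beta=dh\otimes s^em^q.$$
If $p\mid e$, then $\beta=\lambda$. If $p\nmid e$, then $\lambda$ trivializes $P$, and $\beta$ becomes the rational form $dh/h$. That form has simple poles at $x$ and $w$ and no other poles, because $s$ has divisor $x-w$ as a section of $N^{-1}$.

For a polynomial $H(y,z)$ and a rational quadratic differential $\eta$ on $C$ that is regular at the points $w_i$, put
$$\langle H,\eta\rangle=\sum_i\Res_{w_i}\frac{H\eta}{\delta\,dz}.$$

\begin{lemma}
\label{variation}
Let $1\leq j<\nu$, and let $G,G'\in S$ satisfy $G'\equiv G+s^jH \pmod{s^{j+1}}$. Then the sheaves $\E_j$ for $X_G$ and $X_{G'}$ are naturally identified.

Suppose also that $p\nmid e+j$. If $p=2$, suppose that $H$ has a pole of order at most $4g+1-j$ at $w$. Fix a lift of $\lambda$ to $H^0(\E_j)$, and let $o,o'\in H^1(C,P\otimes N^{-j})$ be the obstructions to lifting it further to $\E_{j+1}$ on the two surfaces. Then, under Serre duality,
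$$(o'-o)(\alpha)=\pm\langle H,\alpha\beta\rangle\qquad\text{for all }\alpha\in H^0(C,\omega_C\otimes P^{-1}\otimes N^j).$$
Here $\alpha\beta$ is viewed as a rational quadratic differential by means of $N=O(w-x)$.
\end{lemma}

{\bf Proof. }On both $Y_G$ and $Y_{G'}$ we have \'etale coordinates $(y,s)$ along the complement in $C$ of the ramification points, $(z,s)$ near $w_i$, and $(\tau,\sigma)$ near $w$. Matching the coordinates gives local isomorphisms between the formal neighborhoods of $C$. They preserve $s$ and restrict to the identity on $C$, and so they also identify the bundles $M^{[q]}$. The first of them lifts to the blow-ups at $x$. We shrink the domains of the others to avoid $x$.

The first isomorphism changes $z$ by $-s^jH/\delta$ modulo $s^{j+1}$. So it differs from the others by $u\mapsto u\pm s^j\xi(u)$ modulo $s^{j+1}$, where $\xi(s)=0$ and
$$\xi=\frac H\delta\,\frac{d}{dz}\ \text{ near }w_i,\qquad \xi=-\frac H\delta\,\frac{y^g}{z^2}\,\frac{d}{d\tau}\ \text{ near }w.$$
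These automorphisms act trivially on $I^e/I^{e+j}$. That proves the first statement.

It also follows that $o'-o$ is represented, up to sign, by the principal parts of $s^j\xi(hs^e)\otimes m^q$ at the ramification points. At $w$, the function $y^g/z^2$ vanishes to order $2g+2$. For odd $p$, the function $\delta$ has a pole of order $2g+1$ there, and $H$ has a pole of order at most $4g+2-j$ by homogeneity. For $p=2$ these numbers are $2g$ and $4g+1-j$. In both cases the coefficient of $d/d\tau$ vanishes to order at least $j+1$. So $s^j\xi$ is a regular multiple of $\sigma^j(\tau\partial_\tau+\sigma\partial_\sigma)$, and there is no principal part at $w$. Pairing the principal parts at the $w_i$ with $\alpha$ gives the formula. \qed

The residues are easy to evaluate. For odd $p$,
\begin{equation}
\label{resodd}
\langle H,\eta\rangle=\frac12\sum_i H(w_i)\,\frac{\eta}{dz^2}(w_i).
\end{equation}
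For $p=2$, the derivative $dy/dz$ is a square. So $(dy/dz)/A^2$ is a square with a double pole at $w_i$, and it has no $\zeta_i^{-1}$ term. Let $[\theta]_i$ denote the coefficient of $\zeta_i\,d\zeta_i$ in a form $\theta$. Then
\begin{equation}
\label{reseven}
\langle H,\eta\rangle=\sum_i c_i\,[H\eta/\omega_0]_i,
\end{equation}
with constants $c_i\neq 0$. When using (\ref{reseven}), keep in mind that a polynomial in $y$ is constant modulo $\zeta_i^2$.

\medskip

{\bf Proof of Theorem \ref{exist}. }Fix $0\leq e<q$. Call $G\in R$ {\it bad }if there is an $M$ such that all of $\E_1,\ldots,\E_\nu$ have nonzero sections. We must show that the bad $G$ are not dense in $R$.

The triples $(G,M,[\lambda])$ such that $\lambda$ lifts to a given $\E_j$ form a constructible set, where $[\lambda]$ means $\lambda$ up to scalars. So we can count dimensions. A family of pairs $(M,[\lambda])$ of dimension $d$ can be discarded once we know that, for each member, the relevant $G$ have codimension greater than $d$ in $R$.

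\medskip

{\it Case 1: $p\nmid e$. }If $\G_0$ has a section $\lambda\neq 0$, then $P$ is trivial. So there are only finitely many pairs $(M,[\lambda])$. Let $j=1$ if $p\nmid e+1$, and $j=2$ otherwise. Then $p\nmid e+j$. By (\ref{generalx}), the sheaves $\G_1,\ldots,\G_j$ have no sections. Hence $\lambda$ has at most one lift to $\E_j$, and for bad $G$ one of these $\lambda$ lifts to $\E_{j+1}$.

By Lemma \ref{variation}, the obstruction to that last lifting is an affine function of $G_j$ once the lower coefficients are fixed. It suffices to show that this function is not constant. Take $\alpha=(y-y(x))^j\omega_0$, which is a section of $\omega_C\otimes N^j$. Suppose that $\langle H,\alpha\beta\rangle=0$ for every allowed change $H$ of $G_j$.

For odd $p$, formula (\ref{resodd}) shows that $\beta$ vanishes at every $w_i$. For $p=2$, formula (\ref{reseven}) gives $[\beta]_i=0$ for every $i$. A logarithmic form in characteristic 2 has the expansion $(c+c^2\zeta_i+\cdots)d\zeta_i$, and so $\beta$ vanishes doubly at every $w_i$. In both cases the function $\beta/dy$ is regular at the $w_i$. It is also regular at $w$, where $dy$ has a pole of order at least 2. So its only pole is a simple pole at $x$. That is impossible, since $g>0$.

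\medskip

{\it Case 2: $p\mid e$ and $p$ is odd. }If $\G_0$ has a nonzero section, then $P$ is neither $N$ nor $N^2$, by (\ref{generalx}). So $\G_1$ and $\G_2$ have no sections. For bad $G$, some nonzero $\beta=\lambda$ therefore lifts to $\E_3$, and its lift to $\E_2$ is unique.

The divisor of $\beta$ has degree $2g-2$, and it determines $(M,[\beta])$ up to finitely many choices. These divisors are not dense in $\Sym^{2g-2}C$, because $\G_0$ has no sections for general $M$. So the pairs such that $\beta$ vanishes at exactly $r$ of the points $w_i$ form a family of dimension at most
$$2g-2-\max(r,1).$$

Fix such a pair. For $j=1,2$, the space of forms $\alpha$ in Lemma \ref{variation} has dimension $g-1$. By (\ref{resodd}), those $\alpha$ that pair to zero with every allowed $H$ vanish at the other $2g+1-r$ points $w_i$. They are sections of a line bundle of degree $r-3$. By Clifford's theorem, they form a space of dimension at most $\max(r-1,0)/2$.

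Apply Lemma \ref{variation} first to $G_1$ and then to $G_2$. We find that the $G$ for which $\beta$ lifts to $\E_3$ have codimension at least
$$2(g-1)-\max(r-1,0)=2g-1-\max(r,1).$$
This exceeds the dimension of the family.

\medskip

{\it Case 3: $p=2$ and $e$ is even. }A locally exact form has zeros of even order. So a nonzero section $\beta$ of $\G_0$ has divisor $2Q$, with $Q$ effective of degree $g-1$. Here $P=\omega_C^{-1}(2Q)$, and $Q$ determines $(M,[\beta])$ up to finitely many choices. By (\ref{generalx}), $P$ is not $N$, and so $\G_1$ has no sections.

We first consider lifting $\beta$ to $\E_2$. Suppose that $Q$ contains exactly $r$ of the $g$ points $w_i$. Such $Q$ form a family of dimension $g-1-r$. The polynomials $H=az+b$ take arbitrary values modulo $\zeta_i^2$, independently for each $i$. By (\ref{reseven}), a form $\alpha$ that pairs to zero with all of them vanishes doubly at the other $g-r$ points. So it is a section of
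$$P^{-1}\otimes N\otimes O((2r-2)w).$$
For $r=0$ there are no such sections. For $r\geq 1$ they form a space of dimension at most $r-1$, by the case of equality in Clifford's theorem and the fact that $P\not\cong N$. Thus lifting to $\E_2$ imposes $g-1$ conditions on $G_1$ if $r=0$, and at least $g-r$ conditions if $r\geq 1$. This lets us discard all $Q$ in any given proper closed subset $Z$ of $\Sym^{g-1}C$.

Choose $Z$ so that every $Q\notin Z$ has $r=0$ and has the following two properties.

(a) The sheaves $\G_2$ and $\G_3$ have no sections.

(b) Some $\eta\in H^0(C,\omega_C^2\otimes N^3(-2Q))$ has $[\eta/\omega_0]_i\neq 0$ for all $i$.

To see that (a) holds for general $Q$, note that a section of $\G_3$ forces $P\cong N^3$. A section of $\G_2$ forces $N^{-1}(Q)\otimes\epsilon$ to be effective for some $\epsilon$ with $\epsilon^2$ trivial. That fails for general $Q$, because $N^2$ is nontrivial and the theta divisor is not invariant under any nonzero translation.

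Property (b) is open on the set where $P\not\cong N^3$, since the space of sections has constant dimension there. Let $x'$ be the hyperelliptic conjugate of $x$, and take $Q=x'+(g-2)w$. Then $P\cong N^2$, and $\eta=(y-y(x))^3\omega_0^2$ lies in the space in (b). We have $\omega_0=dz/(A'z+f')$, and $A'$ does not vanish at $w_i$. So $[\omega_0]_i\neq 0$, and this $\eta$ has the required property.

Now let $G$ be bad, and take $M$ as in the definition. If $\G_2$ or $\G_3$ has a section, then some $\beta\neq 0$ with $Q\in Z$ lifts to $\E_2$. Otherwise some $\beta\neq 0$ lifts to $\E_4$. So it remains to fix $\beta$ with $Q\notin Z$, and to show that lifting it to $\E_4$ is a condition of codimension at least $g$.

The pairs $(a,b)$ for which $\beta$ lifts to $\E_2$ form an affine space of codimension $g-1$ and dimension $g+1$. Those with $a=0$ lie in a proper subspace and can be ignored. Fix $(a,b)$ with $a\neq 0$, and fix $G_2$. For a polynomial $c(y)$ of degree less than $g$, the polynomial $G+s^2cA$ lies in $R$. The substitution $z\mapsto z+s^2c$ is an automorphism of the weighted projective space that acts trivially on $C$ and $N$. It transforms
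$$G+s^2cA\quad\text{into}\quad G+s^3ca+s^4c^2.$$
For the polynomials on the right, $\E_3$ does not depend on $c$, and $\beta$ has at most one lift to it, by (a). Apply Lemma \ref{variation} with $j=3$ and $\alpha=\eta/\beta$. If $\beta$ lifts to $\E_4$, then $\langle ca,\eta\rangle$ must take one particular value.

By (b) and (\ref{reseven}), $c\mapsto \langle ca,\eta\rangle$ is a nonzero linear form, because $a$ cannot vanish at all $g$ points $w_i$. So we get one more condition on every coset $G_2+\{cA\}$. The total codimension is at least $g$, as required. \qed

\section{General points on a curve in $\P^1\times\P^1$}

Fix $g\geq 2$ and put $n=4g+4$. Let $T$ be the irreducible variety that parametrizes a smooth curve $C$ of bidegree $(2,g+1)$ in $\P^1\times\P^1$ together with distinct points $x_1,\ldots,x_n\in C$. Let $X$ be the blow-up at these points. The proper transform of $C$ has genus $g$ and self-intersection zero.

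\begin{theorem}
\label{rational}
For every prime $p$ and every $g\geq 2$, there is a dense Zariski open subset $U\subset T$ with the following property. For every point of $U(\Fb_p)$, the curve $C$ does not move in $X$, and it meets every other curve in $X$. Thus $O(C)$ is nef and not semi-ample, and it has positive degree on every curve except $C$.
\end{theorem}

In particular, the proportion of points of $T(\F_{p^r})$ for which $O(C)$ is semi-ample tends to zero as $r$ grows.

\medskip

{\bf Proof. }We check that the hypotheses of Theorem \ref{criterion} and Lemma \ref{disjoint} hold at a general point of $T$.

\medskip

{\it The pair is obstructed. }By openness, one obstructed point of $T$ is enough. Take $C$ and $x$ as in section \ref{varying}, and a general $G\in R$. The function $y$ defines a morphism to $\P^1$ from a neighborhood of $C$ in $X_G$. The equation $G=0$ is a conic in $(s,z)$ over $k(y)$. This conic is smooth for general $G$, since it is smooth for $G=G_0+s$. So a neighborhood of $C$ embeds in a smooth projective surface fibered over $\P^1$ with general fiber $F\cong\P^1$ and $C\cdot F=2$.

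Since $K\cdot F=-2$, the $(-1)$-curves in a reducible fiber have total multiplicity at least 2. So one of them has intersection number at most 1 with $C$. Contracting it keeps $C$ smooth. Repeating this, we reach a $\P^1$-bundle $\Sigma\arrow\P^1$ containing $C$. By adjunction, $K_\Sigma+C\equiv(g-1)F$, and so $C^2=4g+4=n$ on $\Sigma$. Hence a neighborhood of $C$ in $X_G$ is obtained from $\Sigma$ by $n$ successive blow-ups at points $x_1,\ldots,x_n$ of $C$, not necessarily distinct.

An elementary transformation at $x_1$ gives another description of the same kind, and it changes the parity of the Hirzebruch surface $\Sigma$. So we can assume that $\Sigma$ is the projectivization of a bundle of degree 0. That bundle is $y_*\mathcal A$, where $\mathcal A=O_\Sigma(1)|_C$ has degree $g+1$.

Now let $(\mathcal A,x_1,\ldots,x_n)$ vary in the irreducible variety $\Pic^{g+1}(C)\times C^n$. Embedding $C$ in $\P(y_*\mathcal A)$ and blowing up successively gives a smooth family of pairs. One member is obstructed by Theorem \ref{exist}, and hence so is the general member. For the general member, the points are distinct and $H^0(C,\mathcal A\otimes y^*O(-1))=0$. Then $y_*\mathcal A$ is trivial, and we have an obstructed point of $T$.

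\medskip

{\it The remaining hypotheses. }Condition (2) of Lemma \ref{disjoint} only needs to be checked for $D$ in a finite set of representatives of $\Pic(X)/p$, with $O$ representing the zero class. So (1) and (2) are constructible conditions on $T$. The general curve in our family is ordinary. It therefore suffices to fix an ordinary $C\subset\Sigma=\P^1\times\P^1$ and to prove (1) and (2) for general $\Delta=x_1+\cdots+x_n$.

Let $N_0$ be the normal bundle of $C$ in $\Sigma$. Then $N=N_0(-\Delta)$ is a general point of $\Pic^0(C)$, and (1) follows. For (2), write $D=D_0(-\sum m_iE_i)$, where $D_0\in \Pic(\Sigma)$, the $E_i$ are the exceptional curves, and $0\leq m_i<p$.

Suppose first that all $m_i$ are zero. (This step is close to \cite[Lemma 6.2]{Totaro}.) There are finitely many $M$ with $M^p\cong D_0|_C$. For each of them, $D_0\otimes (M^{[p]})^{-1}$ defines a class $\gamma$ in
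$$H^1(C,N_0^{-1})=\ker(\Pic(2C)\arrow\Pic(C)),$$
where $2C$ is taken in $\Sigma$. We claim that $\gamma\neq 0$ unless $D_0$ and $M$ are both trivial.

Suppose that $\gamma=0$. Then the transition functions of $D_0|_{2C}$ can be taken to be $p$th powers. So $c_1(D_0)\in H^1(\Sigma,\Omega^1_\Sigma)=\Pic(\Sigma)\otimes k$ maps to zero in $H^1(C,\Omega^1_\Sigma|_C)$. That map is injective, since $H^1(\Sigma,\Omega^1_\Sigma(-C))=0$ by the K\"unneth formula. So $D_0$ is a $p$th power, and it is trivial by our choice of representatives. A trivialization $um^p$ of $M^{[p]}$ on $2C$ now gives a global section $du/u$ of $\Omega^1_\Sigma|_C$. This bundle is a sum of two line bundles of negative degree, and so the section is zero. Hence $u|_C$ is a $p$th power and $M$ is trivial. The claim is proved.

On $X$, the class $\gamma$ is replaced by its image in $H^1(C,N^{-1})$. By Serre duality, this image is the restriction of the linear form $\gamma$ to
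$$H^0(C,\omega_C\otimes N_0(-\Delta))\subset H^0(C,\omega_C\otimes N_0).$$
Over the open set of $\Delta$ where $N$ is nontrivial, these subspaces form a vector bundle. Together they span the whole space, since a general section has distinct zeros, and some $n$ of those zeros form such a $\Delta$. So a nonzero $\gamma$ stays nonzero for general $\Delta$. This proves (2) when all $m_i$ are zero, including its last sentence.

Finally, suppose that some $m_i$ is nonzero. We can assume that $p$ divides $D\cdot C$, as otherwise there is no $M$ to consider. By Lemma \ref{connected}, applied to the variable $x_i$, the pairs $(\Delta,M)$ with $M^p\cong D|_C$ form an irreducible \'etale covering of $C^n$ of degree $p^g$. Suppose that $D|_{2C}\cong M^{[p]}|_{2C}$ has a solution $M$ for a dense set of $\Delta$. Then this relation holds on a dense constructible subset of the covering, and so it holds on the whole fiber over a general $\Delta$. The quotient of two different solutions is a nontrivial bundle $M'$ with $M'^{[p]}$ trivial on $2C$. We have just excluded that. \qed

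\section{Picard number two}

\begin{theorem}
\label{two}
Let $p$ be any prime, and let $C$ be an ordinary hyperelliptic curve of genus $g\geq 2$ over $\Fb_p$. There is a smooth projective surface $Y$ over $\Fb_p$ of Picard number 1 that contains $C$ with $C^2=1$ and has the following property. For all but finitely many $x\in C$, the proper transform of $C$ in the blow-up $X$ of $Y$ at $x$ does not move, and it meets every other curve in $X$. In particular, $O(C)$ is nef and not semi-ample on the smooth projective surface $X$ of Picard number 2.
\end{theorem}

We use the surfaces $Y_G$ of section \ref{varying}, now with $G$ ranging over all of $S$. The proof of the next lemma follows the method of \cite{KatzLarsen}.

\begin{lemma}
\label{rankone}
Every dense open subset $U\subset S$ contains an $\Fb_p$-point $G$ such that $Y_G$ is smooth and has Picard number 1.
\end{lemma}

{\bf Proof. }In the chart $x_1=1$, we have
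$$G=z^2+a(x_0,y)z+b(x_0,y),$$
and the terms of weight at most $4g+1$ are arbitrary. These include all affine-linear functions, and so being singular at a given point of the chart is a condition of codimension 4. Hence the general $Y_G$ is smooth. Shrink $U$ so that all its members are smooth. Choose a finite field over which $G_0$ and $U$ are defined. In this proof, $\F_q$ denotes a variable finite extension of that field.

A smooth $Y=Y_G$ has $H^1(Y,O)=0$, and so $b_1(Y)=0$. By adjunction $K_Y=O(2g-3)$, and so $K_Y^2$ is odd. By Noether's formula, $b_2(Y)$ is odd. Fix a prime $\ell\neq p$, and let $V\subset H^2(Y,\Q_\ell(1))$ be the orthogonal complement of the class of $C$. Then $V$ is a lisse sheaf on $U$ of even rank, pure of weight zero, with a nondegenerate symmetric form.

\medskip

{\it The arithmetic monodromy group of $V$ is infinite. }Otherwise, for every $G\in U(\F_q)$, all Frobenius eigenvalues on $H^2(Y,\Q_\ell)$ would be $q$ times roots of unity. The zeta function of $Y$ would then be congruent to $1/(1-t)$ modulo $p$. By Katz's congruence formula \cite{KatzSGA}, it is also congruent to
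$$\prod_i\det(1-t\Phi\mid H^i(Y,O))^{(-1)^{i+1}},$$
where $\Phi$ is induced by the $q$th power map. So Frobenius would be nilpotent on $H^2(Y,O)$ for all $G\in U$.

But $H^2(Y,O)$ has a basis consisting of the Laurent monomials of degree $-4g-2$ with all exponents negative. Frobenius acts by $\mu\mapsto G^{p-1}\mu^p$, where monomials with a nonnegative exponent are set to zero. If we replace $G$ in this formula by $G_\infty=x_0^{2g-2}x_1yz$, then $G_\infty^{-1}$ is fixed. So the map is not nilpotent for $G+cG_\infty\in S$ with $c$ general, and hence it is not nilpotent for general $G\in S$. This is a contradiction. In particular $V\neq 0$.

\medskip

{\it The fourth moment. }For $G\in S(\F_q)$ and $v\in\F_q^2$, let $1+\epsilon_v$ be the number of roots of $z^2+a(v)z+b(v)$ in $\F_q$. Then $|\epsilon_v|\leq 1$. For $G\in U(\F_q)$, counting the points of $Y$ gives
$$\tr(\text{Frob}_G\mid V)=q^{-1}\sum_v\epsilon_v+q^{-1}\big(\#C(\F_q)-q-1\big).$$
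The last term is $O(q^{-1/2})$ and does not depend on $G$.

Fix $a$, and let $b$ be uniformly distributed among the allowed polynomials. Its free part includes all polynomials in $x_0,y$ of ordinary degree at most 3. So its values at any four distinct points are independent and uniformly distributed. Thus any four of the $\epsilon_v$ are independent, and each has mean zero. It follows that the mean of $(\sum_v\epsilon_v)^4$ is at most $q^2+3q^2(q^2-1)\leq 3q^4$. Therefore
$$q^{-\dim S}\sum_{G\in U(\F_q)}\tr(\text{Frob}_G\mid V)^4\leq 3+o(1).$$

Extend scalars to $\overline{\Q}_\ell$, and let $\Gamma\subset O(V)$ be the Zariski closure of the geometric monodromy group. We use two theorems of Deligne \cite[3.3.1 and 3.4.1]{Deligne}: a pure lisse sheaf on a smooth variety is geometrically semisimple, and if its weight is zero then its $H^i_c$ has weights at most $i$. By the trace formula, the left side above is the trace of Frobenius on $(V^{\otimes 4})^\Gamma$, up to $O(q^{-1/2})$. The eigenvalues on this space have absolute value 1, and so the trace approaches the dimension along a suitable sequence of $q$. We conclude that
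$$\dim\text{End}_\Gamma(V\otimes V)=\dim (V^{\otimes 4})^\Gamma\leq 3.$$

\medskip

{\it Larsen's alternative. }The representation $V\otimes V$ is the sum of three nonzero pieces: the trivial representation, the trace-free part of $\Sym^2V$, and $\Lambda^2V$. By the bound just proved, these pieces are irreducible and pairwise nonisomorphic. In particular $V$ is irreducible. The Lie algebra of $\Gamma$ is a subrepresentation of $\mathfrak{so}(V)=\Lambda^2V$. So either $\Gamma$ is finite or it contains $SO(V)$.

If $\Gamma$ were finite, its normalizer in $O(V)$ would be finite, since its centralizer is $\{\pm1\}$. That normalizer contains the arithmetic monodromy group, which is infinite. So $\Gamma$ contains $SO(V)$.

\medskip

{\it The Picard number. }Only finitely many roots of unity have degree at most $\dim V$ over $\Q_\ell$. Let $m$ be a common multiple of their orders. Since $\dim V$ is even, the function $\det(\gamma^m-1)$ is not identically zero on $SO(V)$. So it is nonzero on a nonempty open subset of the arithmetic monodromy group, stable under conjugation. By the Chebotarev density theorem, this subset contains the Frobenius element of a closed point $G$ of $U$. No eigenvalue of that element on $V$ is a root of unity.

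The N\'eron--Severi group of $Y_G$ over $\Fb_p$, tensored with $\Q_\ell$, injects into $H^2(Y_G,\Q_\ell(1))$. A power of Frobenius acts trivially on it. So it has rank 1. \qed

\medskip

{\bf Proof of Theorem \ref{two}. }Fix a point $x$ as in section \ref{varying}. By Theorems \ref{criterion} and \ref{exist}, the $G\in S$ such that $(X_G,C)$ is obstructed form a dense open set. By Lemma \ref{rankone}, we can choose $G$ in this set so that $Y=Y_G$ is smooth of Picard number 1.

Now keep $Y$ fixed and let $x$ vary on $C$. By Theorem \ref{criterion}, for all but finitely many $x$ the pair $(X,C)$ is obstructed, and so $C$ does not move in $X$.

Suppose that some curve $C'$ in such an $X$ is disjoint from $C$. Since $X$ has Picard number 2, the classes orthogonal to $C$ are the multiples of $C$. So $aC'\equiv bC$ for some positive integers $a$ and $b$. Numerically trivial line bundles over $\Fb_p$ are torsion, and so after multiplying $a$ and $b$ by a positive integer we have $aC'\sim bC$. Then $C$ moves, which is a contradiction. \qed

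\end{document}
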